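\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{implemma}{Imported Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\sig}{\boldsymbol{\sigma}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\eps}{\epsilon}

\title{Optimal Positive Semidefiniteness Testing via Column Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many entries of a symmetric matrix $\A\in\R^{n\times n}$, with entries in $[-1,1]$, must be read to test whether it is positive semidefinite (PSD). Our main result is that if $\A$ has squared Frobenius distance at least $\eps n^2$ from the PSD cone, then a random principal submatrix on $O(1/\eps)$ indices is likely to have a negative eigenvalue. This gives a non-adaptive, one-sided tester with $O(1/\eps^2)$ queries, which is optimal among such testers up to a constant. It closes the gap between the $\Ot(1/\eps^4)$ upper bound and the $\widetilde\Omega(1/\eps^2)$ non-adaptive lower bound of Bakshi, Chepurko, and Jayaram~\cite{BCJ20}.

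We also prove that adaptivity and two-sided error together save at most a polylogarithmic factor. Up to logarithmic factors, both bounds extend to every Schatten $p$-norm with $p\ge2$. For the spectral norm, the non-adaptive one-sided complexity is exactly $\Theta(\eps^{-2}\log(1/\eps))$.

Our upper bounds use the approach that Bhattacharjee, Musco, and Rutkowski~\cite{BMR26} developed for eigenvectors: compute on a random principal submatrix, and lift the result through the sampled columns. We show that if the submatrix stays PSD for long, then one of its lifts is a PSD matrix close to $\A$.
\end{abstract}

\section{Introduction}

Positive semidefiniteness decides whether a similarity matrix is a kernel, whether a quadratic function is convex, and whether a set of distances is Euclidean. Deciding it exactly requires reading the whole matrix. Property testing asks only that we separate PSD matrices from those that are far from PSD. When the entries are bounded, this can be done by reading a number of entries that does not depend on the dimension.

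Bakshi, Chepurko, and Jayaram~\cite{BCJ20} introduced this problem. Their main result is a tester that reads $\Ot(1/\eps^4)$ entries and rejects matrices at squared Frobenius distance $\eps n^2$ from the PSD cone. They proved a lower bound of $\widetilde\Omega(1/\eps^2)$ for non-adaptive testers. For matrices at spectral distance $\eps n$, they showed that the complexity is $1/\eps^2$ up to logarithmic factors.

For the Frobenius distance, two questions remained: the right exponent, and whether adaptive queries help. To the best of our knowledge, neither has been answered since.

\subsection{Our contributions}

We answer both questions, for a family of distances that includes the two above. Let $\|\A\|_\infty=\max_{i,j}|\A_{ij}|$. Let $\|\cdot\|_{S_p}$ be the Schatten $p$-norm, so that $S_2$ is the Frobenius norm $\|\cdot\|_F$ and $S_\infty$ is the spectral norm $\|\cdot\|_2$. For $p\in[2,\infty]$ and $\eps\in(0,1)$, call $\A$ \emph{$(\eps,p)$-far} if
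\[
 \min_{\bv B\succeq0}\|\A-\bv B\|_{S_p}\ \ge\ \eps^{1-1/p}\,n .
\]
The cases $p=2$ and $p=\infty$ are the two problems of~\cite{BCJ20}. The task is the following.
\begin{center}
\emph{Given entry queries to a symmetric $\A\in\R^{n\times n}$ with $\|\A\|_\infty\le1$, accept if $\A$ is PSD\\ and reject if $\A$ is $(\eps,p)$-far, in each case with probability at least $2/3$.}
\end{center}
An algorithm that does this is an \emph{$(\eps,p)$-tester}. It is \emph{one-sided} if it never rejects a PSD matrix. It is \emph{non-adaptive} if it chooses all of its queries before seeing any answer.

\paragraph{Algorithmic approach.}
Let $\bv C$ be a random set of columns of $\A$, and let $\bv W$ be the principal submatrix on the same indices. Bhattacharjee, Musco, and Rutkowski~\cite{BMR26} approximate eigenvectors of $\A$ by lifting eigenvectors $\bv x$ of $\bv W$ to $\bv C\bv x$. They also show that the Nystr\"om lift $\bv C\bv W^\dagger\bv C^T$ approximates even an indefinite $\A$ in spectral norm, once the small eigenvalues of $\bv W$ are truncated.

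Lifting is useful for testing because the lift of a PSD matrix is PSD. So if $\bv W$ is PSD and its lift is close to $\A$, then $\A$ is not far. The error bound of~\cite{BMR26} is not enough here. It concerns the spectral norm, and it has no Frobenius analogue: no low-rank matrix is close in Frobenius norm to a random sign matrix. We therefore truncate in a different way. We keep all of $\bv W$, and discard those rows of $\bv C$ that are inconsistent with $\A$ being PSD. The resulting lift has small Frobenius error, on average, for as long as $\bv W$ remains PSD.

\paragraph{Summary of Contributions.}
\begin{enumerate}
\item \textbf{An optimal tester for the Frobenius distance.} For $p=2$ it suffices to check one random principal submatrix on $\lceil18/\eps\rceil$ indices (Theorem~\ref{thm:frob}). This lowers the query complexity from $\Ot(1/\eps^4)$ to $O(1/\eps^2)$.

\item \textbf{One tester for all Schatten norms.} A single non-adaptive one-sided algorithm with $O(\eps^{-2}\log(2/\eps))$ queries is an $(\eps,p)$-tester for every $p\in[2,\infty]$ (Theorem~\ref{thm:all}).

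\item \textbf{Tight bounds for non-adaptive one-sided testers.} Such testers need $\Omega(1/\eps^2)$ queries for every $p$, and $\Omega(\eps^{-2}\log(1/\eps))$ queries for $p=\infty$ (Theorem~\ref{thm:onesided}). Both problems of~\cite{BCJ20} are thus settled up to constants in this model.

\item \textbf{A lower bound for arbitrary testers.} For every $p$, even adaptive two-sided testers need $\widetilde\Omega(1/\eps^2)$ queries (Theorem~\ref{thm:adaptive}). Equivalently, detecting Schatten $p$-distance $\gamma n$ takes $\widetilde\Theta(\gamma^{-2p/(p-1)})$ queries. We do not determine the logarithmic factors for adaptive or two-sided testers.
\end{enumerate}

\subsection{Related Work}

Random principal submatrices approximate all eigenvalues of a bounded-entry matrix to error $\eps n$~\cite{BDDMR24}, and $\Ot(1/\eps^2)$ indices suffice~\cite{SW25}. Such estimates do not detect Frobenius distance, which may be spread over many tiny eigenvalues. Needell, Swartworth, and Woodruff~\cite{NSW22} study PSD testing with matrix-vector and vector-matrix-vector queries, which are stronger than entry queries. Rank and low-dimensional Euclidean embeddability have been tested with respect to Hamming distance~\cite{PR03,KS03,BLWZ19}. For the related problem of estimating dense Max-Cut, optimal vertex sample sizes were found recently~\cite{BK26,BW26}, and He~\cite{He26} gave tight non-adaptive query bounds and a cubic adaptive lower bound.

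Several ingredients of our proofs have earlier sources. The trace of a Schur complement serves as a potential in the analysis of randomly pivoted Cholesky~\cite{CETW25}, as does conditional variance in correlation rounding~\cite{BRS11}. Growing a submatrix one index at a time is standard in matrix testing~\cite{PR03,KS03}. The spectral tester of~\cite{BCJ20} also separates the large and small coordinates of an eigenvector, and uses submatrices of several sizes. Our query pattern is a form of Levin's work investment strategy (see~\cite{BRY14}). Our adaptive lower bound uses moment matching (see, e.g.,~\cite{WY16}) with spectra of cycles, which also appear in~\cite{BCJ20}. The matrix $\bv B_t$ in that proof is a weighted Bethe Hessian~\cite{SKZ14}.

\section{Technical Overview}\label{sec:overview}

Throughout, $X_1,X_2,\ldots$ are independent uniform indices in $[n]$, and $S_t=\{X_1,\ldots,X_t\}$. We write $\A[S]$ for the principal submatrix on $S$. The empty matrix counts as PSD.

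\subsection{Testing with Frobenius Distance}

\begin{algorithm}[h]
\caption{PSD Testing Using One Submatrix}\label{alg:one}
\begin{algorithmic}[1]
\State Let $s=\lceil18/\eps\rceil$ and sample $X_1,\ldots,X_s$.
\State Accept if $\A[S_s]$ is PSD, and reject otherwise.
\end{algorithmic}
\end{algorithm}

\begin{restatable}{theorem}{thmfrob}\label{thm:frob}
Algorithm~\ref{alg:one} is a non-adaptive one-sided $(\eps,2)$-tester, and it makes $O(1/\eps^2)$ queries.
\end{restatable}

\paragraph{Proof Sketch.}
Call an index $i$ \emph{alive} at time $t$ if $\A[S_t\cup\{i\}]$ is PSD, and \emph{dead} otherwise. Form the Nystr\"om lift on the alive indices, and let $\bv R$ be its difference from $\A$. Now sample one more index $j$. Each alive $i$ either dies, or sees $\bv R_{ii}$ fall by at least $\bv R_{ij}^2$. If $j$ itself is dead, we reject. A bounded potential that counts all three kinds of progress falls in expectation by at least $\|\bv R\|_F^2/n^2$. This is at least $\eps$ because the lift is PSD.

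\subsection{Testing with Spectral and Schatten Distances}

One submatrix of size $O(1/\eps)$ is not enough for $p=\infty$. An $O(\eps^2)$ fraction of the rows can create an eigenvalue $-\eps n$, and the sample would miss those rows. So we test more rows, each against fewer columns.

\begin{algorithm}[h]
\caption{PSD Testing Using Nested Column Samples}\label{alg:cross}
\begin{algorithmic}[1]
\State Let $s=\lceil2000/\eps\rceil$ and sample $X_1,\ldots,X_{s^2}$.
\State Reject if $\A[S_s]$ is not PSD.
\State For $t=s+1,\ldots,s^2$, reject if $\A[S_{\lfloor s^2/t\rfloor}\cup\{X_t\}]$ is not PSD.
\State Otherwise accept.
\end{algorithmic}
\end{algorithm}

\begin{restatable}{theorem}{thmall}\label{thm:all}
For every $p\in[2,\infty]$, Algorithm~\ref{alg:cross} is a non-adaptive one-sided $(\eps,p)$-tester, and it makes $O(\eps^{-2}\log(2/\eps))$ queries.
\end{restatable}

\paragraph{Proof Sketch.}
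By interpolation, only $p=\infty$ is new. Restrict the bottom eigenvector to the sample, and call the result $\bv x$. If the eigenvector is spread out, then $\bv x^T\A\bv x<0$. Otherwise it has large coordinates, and the lift $\A\bv x$ reproduces them although $\bv x^T\A\bv x$ is small. At such a coordinate $i$, this violates the inequality $(\A\bv x)_i^2\le\A_{ii}\,\bv x^T\A\bv x$, which every PSD matrix satisfies. Larger coordinates are rarer, but fewer columns are needed to expose them.

\subsection{Lower Bounds}

\begin{restatable}{theorem}{thmonesided}\label{thm:onesided}
Let $\eps$ be smaller than a suitable absolute constant.
\begin{enumerate}
\item For $p\in[2,\infty]$ and $n\ge1/\eps$, every non-adaptive one-sided $(\eps,p)$-tester makes $\Omega(1/\eps^2)$ queries.
\item For $n\ge1/\eps^2$, every non-adaptive one-sided $(\eps,\infty)$-tester makes $\Omega(\eps^{-2}\log(1/\eps))$ queries.
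\end{enumerate}
\end{restatable}

In both parts we construct a PSD matrix that agrees with everything the tester has read.

\begin{restatable}{theorem}{thmadaptive}\label{thm:adaptive}
There are absolute constants $C,\eps_0>0$ such that, for all $p\in[2,\infty]$, $\eps\le\eps_0$ and $n\ge1/\eps$, every $(\eps,p)$-tester makes at least $\eps^{-2}/\log^C(1/\eps)$ queries. The tester may be adaptive and have two-sided error.
\end{restatable}

\paragraph{Proof Sketch.}
For $k\approx1/\eps$, we add nearly $k$ random rank-one spikes to a $k\times k$ Gaussian matrix. The spike strengths come from one of two distributions that share $O(\log k)$ moments. After a shift, one ensemble is PSD and the other is far from PSD. It then suffices to show that the acceptance probability is close to a low-degree polynomial in the strength of any one spike.

Given the answers so far, the posterior of a spike is a Gaussian times a quartic correction. We show that the covariance of this Gaussian stays entrywise close to the identity, however the queries are chosen, and that the correction is then small. These estimates also hold for complex strengths. So the acceptance probability is close to a bounded analytic function, and we truncate its Taylor series.

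\paragraph{Roadmap.}
Section~\ref{sec:prelim} lists the standard tools that we use. Section~\ref{sec:upper} proves Theorems~\ref{thm:frob} and~\ref{thm:all}. Sections~\ref{sec:onesided} and~\ref{sec:adaptive} prove Theorems~\ref{thm:onesided} and~\ref{thm:adaptive}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Distance to the PSD Cone}

Write $\A=\A_+-\A_-$ for the splitting of $\A$ into its positive and negative spectral parts. If $\bv B\succeq0$, then $\lambda_i(\A-\bv B)\le\lambda_i(\A)$ for all $i$. Hence $\min_{\bv B\succeq0}\|\A-\bv B\|_{S_p}=\|\A_-\|_{S_p}$.

\begin{definition}\label{def:blowup}
For $k\le n$, the \emph{blow-up} of $\bv M\in\R^{k\times k}$ is obtained by replacing each entry with a constant square block of side $\lfloor n/k\rfloor$, and padding with zeros to size $n\times n$.
\end{definition}

A blow-up multiplies the nonzero eigenvalues by $\lfloor n/k\rfloor\ge n/(2k)$. A query to it is answered by at most one query to $\bv M$.

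\subsection{Probabilistic Tools}

\begin{implemma}[Azuma--Hoeffding]\label{imp:azuma}
Let $M_t$ be a real martingale with $M_0=0$. Let $c_t$ be determined by the past, with $\sum_tc_t^2\le v$ always. Suppose that, given the past, the $t$-th increment is either bounded by $c_t$, or is a sum of independent random signs whose coefficient vector has Euclidean norm at most $c_t$. Then $\Pp(\max_t|M_t|\ge a)\le2e^{-a^2/(2v)}$.
\end{implemma}

For a complex martingale we apply this to the real and imaginary parts.

\begin{implemma}[Nets; Chapter 4 of~\cite{Ver18}]\label{imp:net}
There is a set $\mathcal N$ of at most $9^d$ unit vectors in $\R^d$ such that $\|\bv M\|_2\le2\max_{\bv x\in\mathcal N}|\bv x^T\bv M\bv x|$ for every symmetric $\bv M$.
\end{implemma}

\begin{implemma}[Random matrices~\cite{AGZ10,DS01}]\label{imp:rmt}
Let $\bv Z$ be a symmetric $k\times k$ matrix with zero diagonal, whose upper entries are independent standard Gaussians or independent random signs. With probability $1-o(1)$ as $k\to\infty$, we have $\|\bv Z\|_2\le3\sqrt k$, and at least $k/10$ eigenvalues of $\bv Z$ are below $-\sqrt k$. For $r\le k$, all singular values of a standard Gaussian $k\times r$ matrix are within $2\sqrt r$ of $\sqrt k$ with probability at least $1-2e^{-r/2}$.
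\end{implemma}

\begin{implemma}[Gaussian moments; Chapters 1 and 5 of~\cite{Jan97}]\label{imp:gauss}
(Wick's formula) The expectation of a product of centered jointly Gaussian variables is the sum, over all perfect matchings of the factors, of the product of the covariances of the matched pairs. (Hypercontractivity) If $V$ is a polynomial of degree at most $4$ in Gaussian variables, then $\E|V|^j\le\big(j^2(\E V^2)^{1/2}\big)^j$ for all integers $j\ge1$.
\end{implemma}

\section{Random Submatrix-Based Testers}\label{sec:upper}

In this section $\A$ is symmetric and $\|\A\|_\infty\le1$. Both algorithms are non-adaptive. They are one-sided because principal submatrices of a PSD matrix are PSD. For the same reason, a dead index stays dead.

\subsection{Lifting a PSD Submatrix}

\begin{definition}\label{def:lift}
Suppose that $\A[S_t]$ is PSD. Let $\bv C_t$ consist of the columns of $\A$ indexed by $S_t$, with the rows of all indices that are dead at time $t$ set to zero. The \emph{lift} and the \emph{residual} are
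\[
 \hat\A_t=\bv C_t\,\A[S_t]^\dagger\,\bv C_t^T\succeq0,\qquad \bv R_t=\A-\hat\A_t .
\]
We take $\hat\A_0=\bv 0$.
\end{definition}

Suppose that $\A[S_t\cup\{i,j\}]$ is PSD, and write it as the Gram matrix of vectors $\bv v_a$. Let $\Pi$ be the orthogonal projection onto the span of $\{\bv v_a:a\in S_t\}$. Then
\begin{equation}\label{eq:gram}
 (\hat\A_t)_{ij}=\langle\Pi\bv v_i,\Pi\bv v_j\rangle,\qquad
 (\bv R_t)_{ij}=\langle\bv v_i-\Pi\bv v_i,\ \bv v_j-\Pi\bv v_j\rangle .
\end{equation}
Taking $j=i$ shows that $(\hat\A_t)_{ii}$ and $(\bv R_t)_{ii}$ lie in $[0,1]$ for every alive $i$. Since $\hat\A_t$ is PSD, it follows that $\|\hat\A_t\|_\infty\le1$ and $\|\bv R_t\|_\infty\le2$.

\begin{lemma}\label{lem:lift}
Let $T\le\infty$ be the first time at which $\A[S_t]$ is not PSD. Then
\[
 \E\sum_{0\le t<T}\|\A-\hat\A_t\|_F^2\ \le\ 6n^2 .
\]
\end{lemma}

\begin{proof}
Let $\psi_t(i)=4+(\bv R_t)_{ii}$ if $i$ is alive at time $t$, and $\psi_t(i)=0$ otherwise. For $t\ge T$ every index is dead. Define
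\[
 \Phi_t=\bv 1[t<T]+\frac1n\sum_{i=1}^n\psi_t(i)\ \in[0,6].
\]
Fix $t<T$ and let $j=X_{t+1}$. We claim that every $i$ that is alive at time $t$ satisfies
\begin{equation}\label{eq:drop}
 \psi_t(i)-\psi_{t+1}(i)\ge(\bv R_t)_{ij}^2 .
\end{equation}
If $i$ dies at time $t+1$, then the left side is at least $4\ge\|\bv R_t\|_\infty^2$. Otherwise $\A[S_t\cup\{i,j\}]$ is PSD and \eqref{eq:gram} applies. If $(\bv R_t)_{jj}=0$, both sides of \eqref{eq:drop} vanish. If not, the span gains the direction $\bv v_j-\Pi\bv v_j$. The squared distance of $\bv v_i$ from the span then falls by $(\bv R_t)_{ij}^2/(\bv R_t)_{jj}\ge(\bv R_t)_{ij}^2$. This proves \eqref{eq:drop}.

Let $\beta$ be the fraction of indices that are dead at time $t$. The indicator in $\Phi_t$ falls to zero exactly when $j$ is dead, which has probability $\beta$. A dead row of $\bv R_t$ equals the same row of $\A$, so the dead rows contribute at most $\beta n^2$ to $\|\bv R_t\|_F^2$. Hence, on the event $t<T$,
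\[
 \E[\Phi_t-\Phi_{t+1}\mid X_1,\ldots,X_t]\ \ge\ \beta+\frac1{n^2}\sum_{i\text{ alive}}\ \sum_{j=1}^n(\bv R_t)_{ij}^2\ \ge\ \frac{\|\bv R_t\|_F^2}{n^2}.
\]
Taking expectations and summing over $t$ proves the lemma.
\end{proof}

\thmfrob*

\begin{proof}
Let $\A$ be $(\eps,2)$-far. Each $\hat\A_t$ is PSD, so each term in Lemma~\ref{lem:lift} is at least $\eps n^2$. Thus $\E T\le6/\eps$. By Markov's inequality, the algorithm accepts with probability $\Pp(T>s)\le1/3$. It reads at most $s^2$ entries.
\end{proof}

\subsection{Lifting a Negative Eigenvector}

Let $\bv f\in\R^n$ satisfy $\A\bv f=-\lambda n\bv f$ with $\lambda>0$, and $\frac1n\sum_if_i^2=1$. By Cauchy--Schwarz, $\lambda|f_i|\le1$ for all $i$. For $m\ge1$, define
\[
 \bv x_m=\frac1m\sum_{t=1}^mf_{X_t}\bv e_{X_t},\qquad F_m=\frac1m\sum_{t=1}^mf_{X_t}^2 .
\]
The vector $\bv x_m$ is supported on $S_m$, so its lift $\A\bv x_m$ is a combination of the sampled columns.

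\begin{lemma}\label{lem:vec}
For every $i$, $\E\big((\A\bv x_m)_i+\lambda f_i\big)^2\le1/m$. Also, there is a random variable $\xi_m\ge0$ with $\E\xi_m\le3/m$ such that
\[
 \bv x_m^T\A\bv x_m\le\lambda\Big(1-\frac1m\Big)(1-2F_m)+\xi_m .
\]
\end{lemma}

\begin{proof}
The entry $(\A\bv x_m)_i$ is an average of $m$ independent terms $\A_{iX_t}f_{X_t}$. Each has mean $-\lambda f_i$ and second moment at most $1$. This gives the first claim.

Let $h(i,j)=f_if_j\A_{ij}$. Its average over $j$ is $-\lambda f_i^2$. So the function
\[
 \tilde h(i,j)=h(i,j)+\lambda f_i^2+\lambda f_j^2-\lambda
\]
has mean zero in each argument. It is an orthogonal projection of $h$, so $\E\tilde h^2\le\E h^2\le1$. The sum $U=\sum_{t\ne t'\le m}\tilde h(X_t,X_{t'})$ therefore has $\E U^2=2m(m-1)\E\tilde h^2\le2m^2$. Using $\A_{ii}\le1$ for the terms with $t=t'$, we get
\[
 m^2\,\bv x_m^T\A\bv x_m\le mF_m+U+\lambda m(m-1)(1-2F_m).
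\]
Take $\xi_m=F_m/m+|U|/m^2$, whose mean is at most $(1+\sqrt2)/m$.
\end{proof}

\begin{lemma}\label{lem:spectral}
If $\A$ has an eigenvalue $-\lambda n$ with $\lambda\ge\eps$, then Algorithm~\ref{alg:cross} rejects with probability at least $2/3$.
\end{lemma}

\begin{proof}
Note that $\lambda s\ge2000$. Let $H=\{i:f_i^2>8/\lambda\}$. For $I\subseteq[n]$, let $w(I)=\frac1n\sum_{i\in I}f_i^2$.

\smallskip\noindent\textbf{Case 1: $w(H)\le1/4$.}
The variable $f_{X_t}^2\bv 1[X_t\notin H]$ has mean at least $3/4$ and variance at most $8/\lambda$. By Chebyshev's inequality, $\Pp(F_s<5/8)\le512/(\lambda s)$. By Markov's inequality, $\Pp(\xi_s\ge\lambda/8)\le24/(\lambda s)$. These two probabilities sum to less than $1/3$. Outside both events, Lemma~\ref{lem:vec} gives $\bv x_s^T\A\bv x_s<0$, and Step 2 rejects.

\smallskip\noindent\textbf{Case 2: $w(H)>1/4$.}
For $i\in H$, let $m_i=\lceil400/(\lambda f_i)^2\rceil$. Since $\lambda|f_i|\le1$,
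\[
 m_i\le\frac{800}{(\lambda f_i)^2}\le\frac{100}{\lambda}\le\frac s{20}.
\]
Fix $i\in H$ and write $\bv x=\bv x_{m_i}$. By Lemma~\ref{lem:vec}, except with probability $4/400+24/400=0.07$, we have both $|(\A\bv x)_i|\ge\lambda|f_i|/2$ and $\xi_{m_i}\le(\lambda f_i)^2/8$. In that case, as $\lambda<(\lambda f_i)^2/8$,
\[
 \bv x^T\A\bv x\le\lambda+\xi_{m_i}<\frac{(\lambda f_i)^2}4\le(\A\bv x)_i^2 .
\]
If $i$ were alive at time $m_i$, Cauchy--Schwarz would give $(\A\bv x)_i^2\le\A_{ii}\,\bv x^T\A\bv x\le\bv x^T\A\bv x$. So $i$ is dead at time $m_i$.

Let $H'$ be the set of $i\in H$ that are dead at time $m_i$. It is determined by $X_1,\ldots,X_s$. By Markov's inequality, $w(H')\ge w(H)/2>1/8$ except with probability $0.14$. Condition on such a choice of $X_1,\ldots,X_s$.

Step 3 rejects at position $t$ whenever $X_t=i\in H'$ and $t\le s^2/m_i$. For each $i\in H'$, the number of integers $t$ with $s<t\le s^2/m_i$ is at least
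\[
 \frac{s^2}{2m_i}\ge\frac{(\lambda s)^2f_i^2}{1600}\ge2500f_i^2 .
\]
These events are independent for different $t$, and their probabilities sum to at least $2500\,w(H')>300$. So the algorithm accepts with probability at most $0.14+e^{-300}<1/3$.
\end{proof}

\thmall*

\begin{proof}
The algorithm reads at most $s^2+\sum_{t=s+1}^{s^2}(s^2/t+1)=O(s^2\log s)$ entries. If $\|\A_-\|_2<\eps n$ and $\|\A_-\|_F^2<\eps n^2$, then
\[
 \|\A_-\|_{S_p}\le\|\A_-\|_2^{1-2/p}\|\A_-\|_F^{2/p}<\eps^{1-1/p}n .
\]
So an $(\eps,p)$-far matrix is $(\eps,2)$-far or $(\eps,\infty)$-far. In the first case Step 2 rejects with probability at least $2/3$, by Theorem~\ref{thm:frob}. In the second case Lemma~\ref{lem:spectral} applies.
\end{proof}

\section{Lower Bounds for One-Sided Testers}\label{sec:onesided}

A one-sided tester must accept whenever the entries it has read agree with the Gram matrix of some unit vectors. We view the off-diagonal queries as the edges of a graph.

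\begin{lemma}\label{lem:complete}
There is an absolute constant $c>0$ with the following property. Let $\bv Z$ be a symmetric $k\times k$ random sign matrix with zero diagonal, and let $\eta=2/\sqrt k$. Fix a graph on $[k]$ with at most $ck^2$ edges. With probability $1-o(1)$, there are unit vectors $\bv v_1,\ldots,\bv v_k$ with $\langle\bv v_i,\bv v_j\rangle=\eta\bv Z_{ij}$ for every edge $\{i,j\}$.
\end{lemma}

\begin{proof}
Every subgraph has a vertex of degree at most $d=\sqrt{2c}\,k$. So we may order the vertices so that each $i$ has a set $N(i)$ of at most $d$ earlier neighbors.

We construct $\bv v_i\in\mathrm{span}(\bv e_1,\ldots,\bv e_i)$ in this order. Let $\bv V_i$ have the columns $\bv v_j$ for $j\in N(i)$. Let $\boldsymbol\Gamma_i=\bv V_i^T\bv V_i$ and $\bv z_i=(\bv Z_{ij})_{j\in N(i)}$. If $\boldsymbol\Gamma_i\succeq\bv I/2$, set
\[
 \bv v_i=\eta\bv V_i\boldsymbol\Gamma_i^{-1}\bv z_i+\alpha_i\bv e_i ,
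\]
with $\alpha_i\ge0$ chosen so that $\|\bv v_i\|_2=1$. This is possible for small $c$, since the first term has squared norm at most $2\eta^2d\le1$. It gives $\bv V_i^T\bv v_i=\eta\bv z_i$, as required. If $\boldsymbol\Gamma_i\not\succeq\bv I/2$, set $\bv v_i=\bv e_i$. We show that this second case is unlikely ever to occur.

Fix a unit vector $\bv x\in\R^k$. Let $\bv w_i=\sum_{j\le i}x_j\bv v_j$ and $M_i=\|\bv w_i\|_2^2-\sum_{j\le i}x_j^2$. The increment $M_i-M_{i-1}$ is either zero or
\[
 2\eta x_i\,\bv z_i^T\boldsymbol\Gamma_i^{-1}\bv V_i^T\bv w_{i-1}.
\]
The signs $\bv z_i$ are independent of the earlier vectors, and their coefficient vector has squared norm at most $8\eta^2x_i^2\|\bv w_{i-1}\|_2^2$. Stop the martingale once $|M_i|>1/4$. Until then $\|\bv w_{i-1}\|_2^2\le5/4$, so Imported Lemma~\ref{imp:azuma} applies with $v=10\eta^2=40/k$. It gives $\Pp(\max_i|M_i|>1/4)\le2e^{-k/1280}$.

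Take a union bound over all $i$ and over the net of Imported Lemma~\ref{imp:net} in $\R^{N(i)}$. Except with probability $2k\,9^de^{-k/1280}$, we get $\|\boldsymbol\Gamma_i-\bv I\|_2\le1/2$ for all $i$. This probability is $o(1)$ when $c$ is small enough.
\end{proof}

\thmonesided*

\begin{proof}
\textbf{Part 1.} Let $k=\lfloor1/(49\eps)\rfloor$, and let $\A$ be the blow-up of $\bv I+\eta\bv Z$, with $\eta$ and $\bv Z$ as in Lemma~\ref{lem:complete}. By Imported Lemma~\ref{imp:rmt}, with probability $1-o(1)$ at least $k/10$ eigenvalues of $\A$ are below $-n/(2k)$. Then
\[
 \|\A_-\|_{S_p}\ge\Big(\frac k{10}\Big)^{1/p}\frac n{2k}\ge\frac n7\,k^{-(1-1/p)}\ge n\,(49k)^{-(1-1/p)}\ge\eps^{1-1/p}n .
\]
Suppose that the tester makes at most $ck^2$ queries. For each choice of its coins, Lemma~\ref{lem:complete} shows that with probability $1-o(1)$ the answers agree with the blow-up of a Gram matrix of unit vectors. So the tester accepts $\A$ with probability $1-o(1)$, a contradiction.

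\smallskip\noindent\textbf{Part 2.} Suppose that the tester makes $Q\le\eps^{-2}\log(1/\eps)$ queries. Let $n_d$ be the number of vertices of degree greater than $d$ in its random query graph.

Fix an integer $1\le d\le\eps^{-1/2}$. Let $H$ be a uniformly random subset of $[n]$ of size $h=\lceil8\eps^2dn\rceil$, so that $h\le9\eps^2dn\le n/2$. Let $\A$ have ones on the diagonal, $1/\sqrt d$ between $H$ and its complement, and zeros elsewhere. Its least eigenvalue is $1-\sqrt{h(n-h)/d}\le1-2\eps n\le-\eps n$, so $\A$ is $(\eps,\infty)$-far.

Suppose that no edge of the query graph lies inside $H$, and that every vertex of $H$ has degree at most $d$. Set $\bv v_j=\bv e_j$ for $j\notin H$. For $i\in H$, set $\bv v_i=d^{-1/2}\sum_{j\sim i}\bv e_j+\alpha_i\bv e_i$, with $\alpha_i$ chosen to make it a unit vector. The Gram matrix of these vectors agrees with all answers, so the tester accepts. Therefore
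\[
 \frac23\le Q\Big(\frac hn\Big)^2+\frac hn\,\E n_d\le81\eps^3Q+9\eps^2d\,\E n_d .
\]
For small $\eps$ this gives $\E n_d\ge1/(18\eps^2d)$. The query graph does not depend on $d$, and $2Q\ge\sum_{d\ge1}n_d$. Summing over $d\le\eps^{-1/2}$ gives $Q=\Omega(\eps^{-2}\log(1/\eps))$.
\end{proof}

\section{Lower Bound for Adaptive Testers}\label{sec:adaptive}

In this section $k$ is a large integer, and
\[
 \ell=\lceil\ln k\rceil,\qquad u=\ell^3,\qquad Q=\lfloor k^2/\ell^{C_0}\rfloor .
\]
Here $\Ot(\cdot)$ hides a fixed power of $\ell$ that does not depend on $C_0$. We take the constant $C_0$ so large that each of the finitely many expressions $\Ot(\sqrt Q/k)$ and $\Ot(Q/k^2)$ below is at most $u^{-3}$. A quantity is \emph{negligible} if it is $k^{-\omega(1)}$. All bounds are uniform over algorithms.

\subsection{The Single Spike Model}

For real $\theta$, let $\rho=\theta/\sqrt k$. Draw $\sig\sim N(\bv 0,\bv I_k)$, and for $a<b$ let
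\[
 \bv Y_{ab}=\bv Y_{ba}=\bv Z_{ab}+\rho\,\sigma_a\sigma_b ,
\]
where the $\bv Z_{ab}$ are independent standard Gaussians. Fix a deterministic adaptive algorithm that queries $Q$ distinct pairs $e_1,\ldots,e_Q$ and receives the answers $y_1,\ldots,y_Q$. We call this sequence the \emph{transcript}. Let $\Pp_\theta$ be the joint law of $\sig$ and the transcript, and let $\alpha(\theta)$ be the acceptance probability. Under $\Pp_0$, the answers are independent standard Gaussians.

We now define some functions of the transcript. They make sense for complex $\theta$ as well. Let
\[
 \bv P=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \bv K_t=\rho^2\bv I_2-\rho y_t\bv P .
\]
Start from $\bv B_0=\bv I_k$, and obtain $\bv B_t$ from $\bv B_{t-1}$ by adding $\bv K_t$ to the $2\times2$ principal block on $e_t$. Let $\Sig_t=\bv B_t^{-1}$ and $\bv F_t=\Sig_t-\bv I$, and let $\bv S_t$ be the block of $\Sig_{t-1}$ on $e_t$. Finally, let
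\[
 L_t=\frac12\sum_{t'\le t}\big(\rho^2-\log\det(\bv I_2+\bv K_{t'}\bv S_{t'})\big),\qquad
 W_t(\sig)=\frac{\rho^2}2\sum_{\{a,b\}\in\{e_1,\ldots,e_t\}}(\sigma_a^2-1)(\sigma_b^2-1).
\]

\begin{definition}\label{def:good}
Let $\eta=2u^{15}/\sqrt k$. The transcript is \emph{good at time $t$} if, for all $t'\le t$ and all complex $\theta$ with $|\theta|\le u$, the matrix $\bv B_{t'}$ is invertible and
\[
 |y_{t'}|\le u,\qquad\|\bv F_{t'}\|_\infty\le\eta,\qquad|L_{t'}|\le1 .
\]
It is \emph{good} if it is good at time $Q$.
\end{definition}

Suppose that the transcript is good at time $t$. Then $\|\bv K_{t'}\|_2\|\bv S_{t'}\|_2=o(1)$ for all $t'\le t$. So the determinants above are close to $1$, and with the principal logarithm $L_t$ is analytic in $\theta$. For real $\theta$, the same bound shows by induction that $\bv B_t\succ0$. Also $e^{L_t}=e^{\rho^2t/2}\det(\bv B_t)^{-1/2}$.

Given $\sig$, the answer $y$ to a query $\{a,b\}$ multiplies the likelihood ratio against $\Pp_0$ by $\exp(\rho y\sigma_a\sigma_b-\rho^2\sigma_a^2\sigma_b^2/2)$. We have $\sigma_a^2\sigma_b^2=(\sigma_a^2-1)(\sigma_b^2-1)+\sigma_a^2+\sigma_b^2-1$. So for real $|\theta|\le u$, on transcripts that are good at time $t$,
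\begin{equation}\label{eq:density}
 \Pp_\theta(d\sig,dy_1,\ldots,dy_t)=e^{L_t}\,e^{-W_t(\sig)}\,N(\bv 0,\Sig_t)(d\sig)\ \Pp_0(dy_1,\ldots,dy_t).
\end{equation}

\subsection{Bounding the Gaussian Part}

The difficulty with adaptive queries is that some rows may be read in full. The entries of $\bv F_t$ in these rows grow faster than the rest. We allow for this by using three different bounds.

\begin{lemma}\label{lem:good}
Under $\Pp_0$, the transcript is good except with negligible probability.
\end{lemma}

\begin{proof}
At negligible cost, we condition each $y_t$ on $|y_t|\le u$. The answers remain independent, with mean zero and with variance negligibly close to $1$. We first fix one complex $\theta$ with $|\theta|\le u$.

Call a vertex \emph{heavy} once it lies in more than $\sqrt Q$ queried pairs, and \emph{light} before that. At most $2\sqrt Q$ vertices ever become heavy. Let $h_i\in\{0,1\}$ indicate whether $i$ is currently heavy. Put $\beta_m=u^{7+4m}/\sqrt k$ for $m=0,1,2$. We show that, except with negligible probability, at all times
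\begin{equation}\label{eq:inv}
 |\bv F_{ij}|\le\beta_{h_i+h_j}\qquad\text{for all }i,j .
\end{equation}

\noindent\textbf{One update.}
Suppose that \eqref{eq:inv} holds, and let the next query be $e$, with answer $y$. We drop the time index, and write $\E$ for the expectation over $y$. We have $\|\bv F\|_\infty=\Ot(k^{-1/2})$, $\|\bv S\|_2\le2$ and $\|\bv K\|_2\le2u^2/\sqrt k$. By the Woodbury identity, the updated $\bv B$ is invertible, and $\bv F_{ij}$ changes by
\[
 \delta=-\sum_{c,d\in e}\Sig_{ic}\bv N_{cd}\Sig_{dj},\qquad\text{where }\bv N=(\bv I_2+\bv K\bv S)^{-1}\bv K .
\]
Expanding the inverse gives
\[
 \bv N=-\rho y\bv P+\rho^2(\bv I_2-y^2\bv P\bv S\bv P)+O(u^6k^{-3/2}).
\]
So for either labeling $e=\{a,b\}$,
\begin{align*}
 \bv N_{ab}&=-\rho y+\Ot(k^{-3/2}), & \E\bv N_{ab}&=\Ot(k^{-3/2}),\\
 \bv N_{aa}&=\rho^2(1-y^2)+\Ot(k^{-3/2}), & \E\bv N_{aa}&=-\rho^2\bv F_{bb}+O(u^6k^{-3/2})=\Ot(k^{-3/2}).
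\end{align*}

\noindent\textbf{Summing the updates.}
Fix $i$, $j$ (possibly equal) and $m\in\{0,1,2\}$. Follow $\bv F_{ij}$, and stop once \eqref{eq:inv} fails or $h_i+h_j>m$. For each type of query we bound the \emph{variation} $\sum\max_y|\delta|^2$ and the \emph{drift} $\sum|\E\delta|$.

\begin{enumerate}
\item \emph{Queries disjoint from $\{i,j\}$.} Here $|\delta|=\Ot(k^{-3/2})$ and $|\E\delta|=\Ot(k^{-5/2})$. There are at most $Q$ of them. Their variation is at most $1/k$, and their drift is at most $1/\sqrt k$.

\item \emph{The query $\{i,j\}$, if $i\ne j$.} It occurs at most once, and $|\delta|=O(u^2/\sqrt k)$.

\item \emph{Queries $\{i,b\}$ with $b\notin\{i,j\}$.} (Queries $\{j,b\}$ are symmetric.) If $i\ne j$, then
\[
 \delta=\rho y\bv F_{bj}+\Ot(k^{-3/2}),\qquad\E\delta=\Ot(k^{-2}).
\]
If $i=j$, then
\[
 \delta=\rho^2(y^2-1)+2\rho y\bv F_{bj}+\Ot(k^{-3/2}),\qquad\E\delta=\rho^2\bv F_{bb}+O(u^6k^{-3/2}).
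\]
In both cases,
\begin{equation}\label{eq:type3}
 |\delta|\le\frac{2u^2}{\sqrt k}|\bv F_{bj}|+\frac{2u^4}k,\qquad
 |\E\delta|\le\frac{u^2}k|\bv F_{bb}|+O(u^6k^{-3/2}).
\end{equation}

At most $3\sqrt Q+1$ of these queries are made while $i$ is light or $b$ is heavy. By \eqref{eq:type3}, their variation is $\Ot(\sqrt Q/k^2)\le1/k$, and their drift is $\Ot(\sqrt Q/k^{3/2})\le1/\sqrt k$.

The others, at most $k$ in number, are made while $i$ is heavy and $b$ is light. Then $m\ge1$ and $h_b+h_j\le m-1$, so $|\bv F_{bj}|$ and $|\bv F_{bb}|$ are at most $\beta_{m-1}=\beta_m/u^4$. By \eqref{eq:type3}, their variation is $O(u^4\beta_{m-1}^2)$, and their drift is $O(u^2\beta_{m-1}+u^6/\sqrt k)$.
\end{enumerate}

In total, the variation is $O(\beta_m^2/u^4)$ and the drift is $O(\beta_m/u)$. By Imported Lemma~\ref{imp:azuma}, the stopped entry exceeds $\beta_m$ in modulus with probability $e^{-\Omega(u^4)}$.

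Suppose that \eqref{eq:inv} first fails at the entry $(i,j)$, and that $h_i+h_j=m$ at that time. The indicators $h_i$ never decrease, so the stopped entry for $(i,j,m)$ has exceeded $\beta_m$. A union bound over the $3k^2$ triples proves \eqref{eq:inv}.

\smallskip\noindent\textbf{Bounding $L_t$.}
Assume \eqref{eq:inv} before the query $e=\{a,b\}$. Then $\det(\bv I_2+\bv K\bv S)=1+x$, where
\[
 x=\rho^2(\Sig_{aa}+\Sig_{bb}-y^2\det\bv S)-2\rho y\bv F_{ab}+\rho^4\det\bv S=\Ot(1/k).
\]
We have $\Sig_{aa}+\Sig_{bb}-\det\bv S=1-\bv F_{aa}\bv F_{bb}+\bv F_{ab}^2$, and so $\E x=\rho^2+\Ot(k^{-2})$. Thus each increment of $L_t$ has size $\Ot(1/k)$ and mean $\Ot(k^{-2})$. The variation and the drift of $L_t$, stopped when \eqref{eq:inv} fails, are both $\Ot(Q/k^2)\le u^{-3}$. By Imported Lemma~\ref{imp:azuma}, $\max_t|L_t|\le1/2$ except with negligible probability.

\smallskip\noindent\textbf{All $\theta$ at once.}
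Take a union bound over a $k^{-10}$-net of the disk $|\theta|\le u$, of polynomial size. At a net point, $\|\bv F_t\|_\infty\le\eta/2$, and hence $\|\Sig_t\|_2\le k$. Moving $\theta$ by at most $k^{-10}$ changes $\bv B_t$ by at most $k^{-8}$ in spectral norm. So $\bv B_t$ stays invertible, $\Sig_t$ changes by at most $2k^{-6}$, and $L_t$ changes by $O(k^{-4})$. The conditions of Definition~\ref{def:good} follow.
\end{proof}

\subsection{Bounding the Quartic Part}

The expectation of a polynomial $V(\sig)$ under $N(\bv 0,\Sig)$ is a polynomial in the entries of $\Sig$. We denote it by $\langle V\rangle_{\Sig}$, and use the same polynomial when $\Sig$ is complex symmetric. Let $J=2u$, which is an even integer.

\begin{lemma}\label{lem:quartic}
If the transcript is good at time $t$, then $|\langle W_t^j\rangle_{\Sig_t}|\le4^{-j}$ for all $0\le j\le J$ and all complex $\theta$ with $|\theta|\le u$.
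\end{lemma}

\begin{proof}
Write $W_t=\rho^2V/2$, where $V$ is the sum in the definition of $W_t$. Then $V^j$ is a sum of products of factors $\sigma_a^2-1$. By Wick's formula, the expectation of such a product is a sum over the perfect matchings of its slots, with two slots per factor. A matched pair within one factor has weight $\Sig_{aa}-1=\bv F_{aa}$. Any other pair has weight $\Sig_{ab}=\bv 1[a=b]+\bv F_{ab}$. So $\langle V^j\rangle_{\bv I+\bv F}$ is a polynomial in the entries of $\bv F$ with nonnegative coefficients, and
\[
 |\langle V^j\rangle_{\Sig_t}|\le\langle V^j\rangle_{\bv I+\eta\bv 1\bv 1^T}.
\]

Realize the covariance on the right as $\sigma_a=z_a+\sqrt\eta\,z_0$, with $z_0,\ldots,z_k$ independent standard Gaussians. Given $z_0$, the variables $\chi_a=z_a^2-1+2\sqrt\eta\,z_0z_a$ are independent, with mean zero and variance $2+4\eta z_0^2$. Let $d_a$ be the number of the first $t$ queries that contain $a$. Then
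\[
 V=\sum_{\{a,b\}\in\{e_1,\ldots,e_t\}}\chi_a\chi_b+\eta z_0^2\sum_ad_a\chi_a+t\eta^2z_0^4 .
\]
The queries are distinct and $\sum_ad_a^2\le2kQ$. Hence
\[
 (\E V^2)^{1/2}=O\big(\sqrt Q+\eta\sqrt{kQ}+\eta^2Q\big)=\Ot(\sqrt Q).
\]
By hypercontractivity, $|\langle W_t^j\rangle_{\Sig_t}|\le\big(J^2\,\Ot(\sqrt Q/k)\big)^j\le(4/u)^j\le4^{-j}$.
\end{proof}

\subsection{Approximating the Acceptance Probability}

\begin{lemma}\label{lem:poly}
There is a real polynomial $q$ of degree at most $2\ell$ such that $|\alpha(\theta)-q(\theta)|\le k^{-2}$ for all real $\theta$ with $|\theta|\le u/4$.
\end{lemma}

\begin{proof}
Fix a real $\theta$ with $|\theta|\le u/4$.

\smallskip\noindent\textbf{Transfer to $\Pp_\theta$.}
We first show that, except with negligible $\Pp_\theta$-probability, the transcript is good and $|W_Q(\sig)|\le1$. We may restrict to the event that all $|\sigma_a|$ and all $|y_t|$ are at most $u$. On this event, one query multiplies the likelihood ratio by at most $2$, and changes $W$ by at most $1$. Consider the first time $t$ at which the transcript is not good or $|W_t|>1$. There are two possibilities.
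\begin{itemize}
\item The transcript is good at time $t-1$ but not at time $t$, and $|W_{t-1}|\le1$. By \eqref{eq:density} at time $t-1$, this has probability at most $2e^2\,\Pp_0(\text{not good})$.
\item The transcript is good at time $t$, and $1<|W_t|\le2$. By \eqref{eq:density}, Markov's inequality for $W_t^J$, and Lemma~\ref{lem:quartic}, this has probability at most $e^34^{-J}$.
\end{itemize}
By Lemma~\ref{lem:good}, the sum of these bounds over $t\le Q$ is negligible.

\smallskip\noindent\textbf{An analytic approximation.}
Let $\mathcal G$ be the event that the transcript is good and the algorithm accepts. This event does not depend on $\theta$. By the previous step and \eqref{eq:density}, up to a negligible error,
\[
 \alpha(\theta)=\E_0\Big[\bv 1_{\mathcal G}\,e^{L_Q}\,\E_{\sig\sim N(\bv 0,\Sig_Q)}\big[e^{-W_Q}\bv 1[|W_Q|\le1]\big]\Big].
\]
For every real $w$, by treating $|w|\le1$ and $|w|>1$ separately,
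\[
 \Big|e^{-w}\bv 1[|w|\le1]-\sum_{j<J}\frac{(-w)^j}{j!}\Big|\le e\,w^J .
\]
So by Lemma~\ref{lem:quartic}, $\alpha(\theta)$ is negligibly close to
\[
 \tilde\alpha(\theta)=\E_0\Big[\bv 1_{\mathcal G}\,e^{L_Q}\sum_{j<J}\frac{(-1)^j}{j!}\langle W_Q^j\rangle_{\Sig_Q}\Big].
\]
On the complex disk $|\theta|<u$, the integrand is analytic and bounded by $e\cdot e^{1/4}\le4$. The same is therefore true of $\tilde\alpha$. By Cauchy's estimate, its $j$-th Taylor coefficient has modulus at most $4u^{-j}$. For $|\theta|\le u/4$, truncating the series after degree $2\ell$ costs at most $\frac43\,4^{-2\ell}=o(k^{-2})$. Let $q$ be the real part of the truncated series.
\end{proof}

\subsection{The Hard Instances}

Let $\Lambda=u/4$ and $M=2\ell+1$. For $j$ uniform in $\{0,\ldots,M-1\}$, let
\[
 \nu_{\rm yes}\text{ be the law of }-\Lambda\cos\frac{(2j+1)\pi}M,\qquad
 \nu_{\rm no}\text{ be the law of }-\Lambda\cos\frac{2j\pi}M .
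\]
A trigonometric polynomial of degree less than $M$ has the same average over any $M$ equally spaced angles. So the two laws agree on all polynomials of degree at most $2\ell$. The law $\nu_{\rm no}$ has mass $1/M$ at $-\Lambda$. For large $k$, the law $\nu_{\rm yes}$ is supported on $[-\Lambda+13,\Lambda]$, because $\Lambda(1-\cos(\pi/M))\ge2\Lambda/M^2\ge\ell/18$.

Let $r=\lfloor k/u^2\rfloor$. Let $\bv G$ be a standard Gaussian $k\times r$ matrix, and let $\bv Z$ be the symmetric Gaussian matrix of Imported Lemma~\ref{imp:rmt}. Let $\bv D=\mathrm{diag}(\theta_1,\ldots,\theta_r)$, where the $\theta_a$ are drawn independently, either all from $\nu_{\rm yes}$ or all from $\nu_{\rm no}$. Let $\bv Y$ be $\bv Z+\bv G\bv D\bv G^T/\sqrt k$ with its diagonal set to zero. The input $\A$ is the blow-up of
\[
 \frac1{2\Lambda}\Big((\Lambda-7)\bv I+\frac{\bv Y}{\sqrt k}\Big).
\]

\begin{lemma}\label{lem:instances}
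With probability $1-o(1)$, we have $\|\A\|_\infty\le1$ and the following holds. Under $\nu_{\rm yes}$, the matrix $\A$ is PSD. Under $\nu_{\rm no}$, it has at least $k/u^3$ eigenvalues that are at most $-n/(uk)$.
\end{lemma}

\begin{proof}
Each of the following bounds holds with probability $1-o(1)$. By Imported Lemma~\ref{imp:rmt}, $\|\bv Z\|_2\le3\sqrt k$, and $\|\bv G/\sqrt k-\bv U\|_2\le2/u$ for some $\bv U$ with orthonormal columns. The second bound gives
\[
 \|\bv G\bv D\bv G^T/k-\bv U\bv D\bv U^T\|_2\le\Lambda(4/u+4/u^2)\le2 .
\]
By a chi-squared tail bound, every row of $\bv G$ has squared norm at most $2r$. So the diagonal entries of $\bv G\bv D\bv G^T/k$ are at most $2\Lambda r/k\le1$ in magnitude. Altogether,
\[
 \|\bv Y/\sqrt k-\bv U\bv D\bv U^T\|_2\le6 .
\]
In particular $\|\bv Y/\sqrt k\|_2\le\Lambda+6$, and so $\|\A\|_\infty\le1$.

Under $\nu_{\rm yes}$, Weyl's inequality shows that all eigenvalues of $\bv Y/\sqrt k$ are at least $-\Lambda+7$, so $\A$ is PSD. Under $\nu_{\rm no}$, with probability $1-o(1)$, at least $r/(2M)\ge k/u^3$ of the $\theta_a$ equal $-\Lambda$. Each of them gives an eigenvalue of $\bv Y/\sqrt k$ that is at most $-\Lambda+6$. The corresponding eigenvalue of $\A$ is at most $-\frac1{2\Lambda}\cdot\frac n{2k}=-\frac n{uk}$.
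\end{proof}

\thmadaptive*

\begin{proof}
Let $k$ be the largest integer with $ku^6\le1/\eps$. Then $k\le n$ and $k=\Omega\big(\eps^{-1}/\log^{18}(1/\eps)\big)$. Under $\nu_{\rm no}$, Lemma~\ref{lem:instances} gives, with probability $1-o(1)$,
\[
 \|\A_-\|_{S_p}\ge\Big(\frac k{u^3}\Big)^{1/p}\frac n{uk}\ge\frac n{u^3}\,k^{-(1-1/p)}\ge n\,(ku^6)^{-(1-1/p)}\ge\eps^{1-1/p}n .
\]
So the acceptance probabilities of an $(\eps,p)$-tester on the two ensembles differ by at least $1/3-o(1)$.

Suppose that the tester makes at most $Q$ queries. We switch the laws of $\theta_1,\ldots,\theta_r$ from $\nu_{\rm yes}$ to $\nu_{\rm no}$ one at a time. For the $a$-th switch, condition on the coins of the tester, on the other strengths, and on the other columns of $\bv G$. Each entry of $\A$ is now either a known constant, or a known function of one entry of the single spike model with strength $\theta_a$. After removing repeated queries and adding dummy ones, the tester is a deterministic algorithm with exactly $Q$ distinct queries in that model.

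By Lemma~\ref{lem:poly}, its acceptance probability is within $k^{-2}$ of a polynomial in $\theta_a$ of degree at most $2\ell$. This polynomial has the same mean under both laws. So one switch changes the acceptance probability by at most $2k^{-2}$, and all $r$ switches change it by at most $2/k$. This is a contradiction.

The tester therefore makes more than $Q$ queries, and $Q\ge\eps^{-2}/\log^C(1/\eps)$ for a suitable constant $C$.
\end{proof}

\end{document}
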